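\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand\CC{\mathcal{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\def\e{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\meas}{meas}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\begin{document}

\title[Counterexamples to P\'olya's Conjecture]{The Density of Counterexamples to P\'olya's Conjecture without Linear Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

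\begin{abstract}
Let $L_\alpha(x)=\sum_{n\le x}\lambda(n)/n^\alpha$. Assuming the Riemann hypothesis, the Linear Independence hypothesis, and the moment bound $J_{-1}(T)\ll T$, Humphries showed that for $0\le\alpha<1/2$ the set on which $L_\alpha(x)>0$ has positive logarithmic density. For $0\le\alpha\le0.296$, which includes P\'olya's case $\alpha=0$, we remove the Linear Independence hypothesis, relax the moment bound to $J_{-1}(T)\ll T^{2-\eta}$, and obtain positive lower natural density. In the same range we prove unconditionally that $L_\alpha(n)>0$ for $X^{1-o(1)}$ integers $n\le X$. Both results extend to all $\alpha<1/2$ if the ordinates of the zeroes of $\zeta(s)$ up to height $T$ span a rational vector space of dimension at least $T(\log T)^{0.62}$, which is a vanishing proportion of their number. This dimension bound by itself implies that $L_\alpha(x)/x^{1/2-\alpha}$ is unbounded in both directions, which strengthens a theorem of Ingham. We also show that the negative bias in Humphries's theorem is strict.
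\end{abstract}

\maketitle

\section{Introduction}

The Liouville function $\lambda(n)$ equals $1$ or $-1$ according as $n$ is a product of an even or an odd number of primes. For $0\le\alpha\le1/2$, consider the weighted sum
\[L_\alpha(x)=\sum_{n\le x}\frac{\lambda(n)}{n^\alpha}.\]
P\'olya's conjecture \cite{Polya} is the assertion that $L_0(x)\le0$ for $x\ge2$. It would imply the Riemann hypothesis (RH). Ingham \cite{Ingham} showed that it is incompatible with the Linear Independence hypothesis (LI), according to which the positive ordinates $\gamma$ of the zeroes $\rho$ of $\zeta(s)$ satisfy no rational linear relation, and Haselgrove \cite{Haselgrove} disproved it. Mossinghoff and Trudgian \cite{MT12} proposed that $L_\alpha(x)$ changes sign infinitely often for each $0<\alpha<1/2$. Negative values are known to recur, so their problem concerns the following threshold.

\begin{definition}
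Let $\alpha^*$ be the supremum of those $\alpha\in[0,1/2)$ for which $L_\alpha(x)$ is positive for arbitrarily large $x$.
\end{definition}

One expects that $\alpha^*=1/2$. The computations of Mossinghoff and Trudgian \cite{MT17} show unconditionally that for $0\le\alpha<1/2$,
\[\limsup_{x\to\infty}\frac{L_\alpha(x)}{x^{1/2-\alpha}}\ge\mu_\alpha+1.68,\qquad\mu_\alpha=\frac{1}{(1-2\alpha)\zeta(1/2)}=-\frac{0.68476\ldots}{1-2\alpha},\]
and therefore
\begin{equation}\label{star}
\alpha^*>0.296.
\end{equation}

Our subject is the size of the set
\[P_\alpha=\{x\in[1,\infty):L_\alpha(x)\le0\}.\]
For a measurable set $P\subset[1,\infty)$, we write $\underline d(P),\overline d(P)$ and $\underline\delta(P),\overline\delta(P)$ for the lower and upper limits as $X\to\infty$ of
\[\frac1X\int_{P\cap[1,X]}dx\qquad\text{and}\qquad\frac1{\log X}\int_{P\cap[1,X]}\frac{dx}{x}\]
respectively. These natural and logarithmic densities satisfy $\underline d\le\underline\delta\le\overline\delta\le\overline d$. When the middle two agree, their value is denoted by $\delta(P)$. We also need the discrete moments
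\[J_k(T)=\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k}.\]
Building on work of Rubinstein and Sarnak \cite{RS} and Ng \cite{Ng}, Humphries proved the following.

\begin{theorem}[Humphries \cite{Humphries}]\label{old}
Assume RH, LI, and $J_{-1}(T)\ll T$. Then $1/2\le\delta(P_\alpha)<1$ for $0\le\alpha<1/2$, and $\delta(P_\alpha)\to1$ as $\alpha\to1/2^-$.
\end{theorem}

Akbary, Ng, and Shahabi \cite{ANS} later constructed the underlying limiting distribution under RH and $J_{-1}(T)\ll T^b$ with $b<3-\sqrt3$. We shall assume only that the zeroes are simple and that
\begin{equation}\label{J}
J_{-1}(T)\ll T^{2-\eta}\quad\text{for some }\eta>0;\tag{J}
\end{equation}
cf.\ the work of Meng \cite{Meng}. In our first theorem, parts (i)--(iii) require no independence of any kind.

\begin{theorem}\label{main}
Assume RH and \eqref{J}.
\begin{enumerate}
\item[(i)] For $0\le\alpha<\alpha^*$, and in particular for $0\le\alpha\le0.296$,
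\[0<\underline d(P_\alpha)<\overline d(P_\alpha)<1.\]
\item[(ii)] The density $\delta(P_\alpha)$ exists for all but countably many $\alpha\in[0,1/2)$.
\item[(iii)] Uniformly for $0\le\alpha<1/2$, we have $\underline d(P_\alpha)\ge1-O((1-2\alpha)^2)$.
\item[(iv)] If the positive ordinates satisfy no integer relation $\sum n_\gamma\gamma=0$ with $\sum n_\gamma$ odd, then $\underline\delta(P_\alpha)>1/2$ for all $0\le\alpha<1/2$.
\end{enumerate}
\end{theorem}

Thus RH and \eqref{J} imply that, for every large $X$, a positive proportion of the integers up to $X$ are counterexamples to P\'olya's conjecture. Apart from its endpoint, the range in (i) is best possible, since $P_\alpha$ contains all large $x$ if $\alpha^*<\alpha<1/2$.

To cover every $\alpha<1/2$, we must therefore show that $\alpha^*=1/2$. Let $r(T)$ be the dimension of the $\Q$-vector space spanned by the ordinates in $(0,T]$. Under LI, $r(T)$ has order $T\log T$. We replace LI by the hypothesis that
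\begin{equation}\label{D}
r(T)\ge T(\log T)^\omega\quad\text{for some }\omega>\frac{\sqrt5-1}2=0.618\ldots\text{ and all large }T.\tag{D}
\end{equation}
This permits almost all ordinates to be rational combinations of the remaining ones, and it does not restrict the form of these relations.

\begin{theorem}\label{rank}
Assume \eqref{D}. Then for $0\le\alpha<1/2$,
\[\liminf_{x\to\infty}\frac{L_\alpha(x)}{x^{1/2-\alpha}}=-\infty,\qquad\limsup_{x\to\infty}\frac{L_\alpha(x)}{x^{1/2-\alpha}}=\infty.\]
In particular, $\alpha^*=1/2$.
\end{theorem}

Neither RH nor \eqref{J} is assumed here. With LI in place of \eqref{D}, this is Ingham's theorem, as extended in \cite{MT12}. Earlier relaxations of LI are of a different kind. Bateman et al.\ \cite{Bateman} and Anderson and Stark \cite{AS} forbid relations with small coefficients. For prime number races, Martin and Ng \cite{MN} ask for many ordinates each lying outside the span of all the others; see also Devin \cite{Devin}. Under \eqref{D}, every ordinate may take part in a relation as short as $\gamma=\gamma'+\gamma''$.

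\begin{corollary}\label{cor}
Assume RH and \eqref{J}, and let $0\le\alpha<1/2$. If \eqref{D} holds, then $\overline d(P_\alpha)<1$. If LI holds, then $\delta(P_\alpha)$ exists, tends to $1$ as $\alpha\to1/2^-$, and satisfies
\[1/2<\delta(P_\alpha)<1.\]
\end{corollary}

This contains Theorem \ref{old}. The strict lower bound was left open in \cite[\S7]{Humphries}. Next, we show what survives when all three hypotheses of Theorem \ref{old} are dropped.

\begin{theorem}\label{uncond}
Let $0\le\alpha<\alpha^*$; for instance, let $0\le\alpha\le0.296$. Unconditionally, as $X\to\infty$,
\begin{gather}
\#\{n\le X:L_\alpha(n)>0\}=X^{1-o(1)},\label{count}\\
\int_1^X\frac{\max\{L_\alpha(x),0\}}{x^{1/2-\alpha}}\,\frac{dx}x\gg\log X.\label{weighted}
\end{gather}
Under RH alone, the count in \eqref{count} is $\gg X\exp(-(\log X)^{1/2+\e})$ for every $\e>0$.
\end{theorem}

Humphries also proved that $\delta(P_{1/2})=1$ under RH and $J_{-1}(T)\ll T$. Our estimates give this under \eqref{J}, with a rate.

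\begin{theorem}\label{half}
Assume RH and \eqref{J}. Then $L_{1/2}(n)>0$ for $O(X/(\log X)^2)$ integers $n\le X$. If $J_{-1}(T)\ll T$, this improves to $O(X\exp(-(\log X)^{2/3-\e}))$ for every $\e>0$.
\end{theorem}

One would like to prove $\overline d(P_\alpha)<1$ for every $\alpha<1/2$ with no hypothesis, and we do not achieve this. Our proof of positive density needs RH and \eqref{J}, and we do not improve \eqref{star} unconditionally. Without an independence hypothesis, we also cannot exclude any given $\alpha$ from the exceptional set in Theorem \ref{main}~(ii). The difficulty of removing RH is illustrated by \cite{FKL}, where hypothetical zeroes off the critical line make one side of a prime number race lead on a set of density one.

Theorem \ref{main}~(i) rests on almost periodicity in the sense of Stepanov, following Kaczorowski's approach to prime number races \cite{Kacz}, \cite{KR}, and on the principle of Anderson and Stark \cite{AS} that a single value of a sum over zeroes recurs. The main new ingredient is Proposition \ref{sparse}, which builds a suitable Riesz product from a bound on dimension alone. It is modelled on arguments of Nelson and Norin \cite{NN} on independent flats in matroids, and of Crowston et al.\ \cite{CGJKR} on maxima of sparse polynomials on the Boolean cube.

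\section{An Explicit Expression for $L_\alpha(x)$}

Let $\Gamma$ be the set of positive ordinates, and put
\[Z=\{0\}\cup\Gamma\cup(-\Gamma),\qquad Z(T)=Z\cap[-T,T].\]
Every element of $\Gamma$ exceeds $14$, and $[T,T+1]$ contains $O(\log T)$ of them for $T\ge2$. Let $1/2+\theta$ be the supremum of the real parts of the zeroes, so that RH is the statement $\theta=0$. We write $a=1/2-\alpha$ and
\[f_\alpha(y)=e^{-ay}L_\alpha(e^y)\qquad(y\in\R).\]
This function is right-continuous, vanishes for $y<0$, and is continuous except for a jump of size $n^{-1/2}$ at each $y=\log n$. For $\Re(s)>1/2$, its Laplace transform is
\[\Phi_\alpha(s)=\int_\R f_\alpha(y)e^{-sy}\,dy=\frac{\zeta(1+2s)}{(s+a)\zeta(1/2+s)}.\]
For $\alpha<\beta$, partial summation gives
\begin{equation}\label{change}
f_\beta(y)=f_\alpha(y)+(\beta-\alpha)\int_0^\infty e^{-(1/2-\beta)u}f_\alpha(y-u)\,du.
\end{equation}
Implied constants may depend on $\alpha$ and on fixed parameters such as $\e$, unless we state otherwise.

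The function $M(x)=\sum_{n\le x}\mu(n)$ satisfies the classical bound $M(x)\ll x^{1/2+\theta+\e}$. Under RH, Soundararajan \cite{Sound} showed that $M(x)\ll\sqrt x\exp((\log x)^{1/2+\e})$. Since $L_0(x)=\sum_{d^2\le x}M(x/d^2)$, it follows from \eqref{change} that for $y\ge0$,
\begin{equation}\label{growth}
f_\alpha(y)\ll e^{(\theta+\e)y},\qquad\text{and under RH,}\qquad f_\alpha(y)\ll\exp(y^{1/2+\e}).
\end{equation}
We shall also use the following known estimates.

\begin{lemma}[{\cite[Chapter 13]{MV}}]\label{zeta}
Assume RH, and let $|t|\ge1$. Then $\zeta(\sigma+it)\ll|t|^\e$ for $\sigma\ge1/2$, and
\[\frac1{\zeta(\sigma+it)}\ll|t|^{\sigma-1/2+\e}\quad\text{for fixed }0<\sigma<\frac12,\qquad\frac1{\zeta(1+it)}\ll\log\log(|t|+4).\]
There is a sequence $T_v\to\infty$ with $1/\zeta(\sigma\pm iT_v)\ll T_v^\e$ uniformly for $0<\sigma\le2$.
\end{lemma}

\begin{lemma}[Kirila \cite{Kirila}]\label{kirila}
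Assume RH. For fixed $k\ge1/2$, we have $J_k(T)\ll T(\log T)^{(k+1)^2}$.
\end{lemma}

When RH holds and the zeroes are simple, we define $c_\alpha(t)=\Res_{s=it}\Phi_\alpha(s)$ for $t\in\R$. This vanishes outside $Z$, satisfies $c_\alpha(-t)=\overline{c_\alpha(t)}$, and for $\gamma\in\Gamma$ is given by
\[c_\alpha(\gamma)=\frac{\zeta(2\rho)}{(\rho-\alpha)\zeta'(\rho)}\ne0.\]
We also put $p_\alpha(y)=\Res_{s=0}\Phi_\alpha(s)e^{sy}$. Then $p_\alpha(y)=c_\alpha(0)=\mu_\alpha$ for $\alpha<1/2$, while $p_{1/2}(y)=y/(2\zeta(1/2))+O(1)$.

\begin{lemma}[cf.\ {\cite[\S4]{Humphries}}]\label{explicit}
Let $0\le\alpha\le1/2$. Assume that RH holds, that the zeroes are simple, and that $c_\alpha$ is bounded. There is a continuous real function $R_\alpha$, with $R_\alpha(y)\to0$ as $y\to\infty$, such that for every smooth compactly supported $w$,
\[\int_\R(f_\alpha-p_\alpha-R_\alpha)(y)\,w(y)\,dy=\sum_{t\in\pm\Gamma}c_\alpha(t)\int_\R e^{ity}w(y)\,dy.\]
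\end{lemma}

\begin{proof}
The entire function $\widetilde w(s)=\int_\R w(y)e^{sy}\,dy$ decays faster than any power of $|s|$ in vertical strips. By Fourier inversion and Fubini's theorem,
\begin{equation}\label{parseval}
\int_\R f_\alpha(y)w(y)\,dy=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\Phi_\alpha(s)\widetilde w(s)\,ds.
\end{equation}
Let $\ell=a/2$ if $\alpha<1/2$, and $\ell=1/4$ if $\alpha=1/2$. Move the contour to $\Re(s)=-\ell$, crossing at the heights $\pm T_v$ of Lemma \ref{zeta}. The poles passed lie in $iZ$, and the sum of their residues converges absolutely. On the new line, Lemma \ref{zeta} gives $\Phi_\alpha(s)\ll|s|^{-1-\ell/2}$. Hence
\[R_\alpha(y)=\frac1{2\pi i}\int_{-\ell-i\infty}^{-\ell+i\infty}\Phi_\alpha(s)e^{sy}\,ds\]
is continuous and $O(e^{-\ell y})$, and the integral over the new line equals $\int_\R R_\alpha w$.
\end{proof}

\section{Unconditional Estimates on $L_\alpha(x)$}\label{secuncond}

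In this section we fix $0\le\alpha<1/2$ and write $f=f_\alpha$, $\Phi=\Phi_\alpha$, and $f^\pm=\max\{\pm f,0\}$. We average against the Gaussian $g_W(u)=(4\pi W)^{-1/2}e^{-u^2/(4W)}$. For large $Y$, and $W$ a function of $Y$ specified below, let
\[A(t)=\int_\R f(y)e^{-ity}g_W(y-Y)\,dy,\qquad A^\pm=\int_\R f^\pm(y)g_W(y-Y)\,dy.\]
Then
\begin{equation}\label{Apm}
A^+-A^-=A(0),\qquad|A(t)|\le A^++A^-,
\end{equation}
and the argument for \eqref{parseval} gives
\begin{equation}\label{Aint}
A(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\Phi(s+it)e^{Ws^2+Ys}\,ds.
\end{equation}
We denote by $\CC(\sigma,\tau,\ell)$ the polygonal path through $\sigma-i\infty$, $\sigma-i\tau$, $-\ell-i\tau$, $-\ell+i\tau$, $\sigma+i\tau$, and $\sigma+i\infty$.

\begin{lemma}\label{false}
Suppose that RH is false. Let $0<\e<\theta$ and $W=\e Y$. Then $A^+$ and $A^-$ are both at least $e^{(\theta-\e)Y}$ for all large $Y$. In particular, $f$ is unbounded above and below.
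\end{lemma}

\begin{proof}
By \eqref{growth}, $\Phi$ is bounded for $\Re(s)\ge\theta+\e$. Take $t=0$ in \eqref{Aint} and move the path to $\CC(\theta+\e,14,a/2)$. Only the pole at $s=0$ is crossed, and $\theta+\e\le1$, so
\begin{equation}\label{A0}
A(0)\ll1+e^{(\theta+\e)Y-195W}=1+e^{(\theta-194\e)Y}.
\end{equation}

To bound $A^++A^-$ from below, we use a kernel that cancels all poles but one, in the manner of Pintz \cite{Pintz}. Choose a zero $1/2+s_0$ with $\Re(s_0)>\theta-\e/2$, and put
\[K(s)=\frac{s(s+a)(s-1/2)\zeta(1/2+s)}{s-s_0},\qquad h(u)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}K(s)e^{s^2+us}\,ds.\]
The function $K$ is entire of order one, so $K(s)\ll e^{|s|^2/2}$. Moving the line to $\Re(s)=-u/2$ shows that $h(u)\ll e^{-u^2/8}\ll\sqrt W g_W(u)$ for $W\ge2$. The product
\[\Phi(s)K(s)=\frac{s(s-1/2)\zeta(1+2s)}{s-s_0}\]
has a single pole, at $s_0$, and its residue there is nonzero. Moving the line to $\Re(s)=0$, we obtain
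\[\int_\R f(y)h(Y-y)\,dy=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\Phi(s)K(s)e^{s^2+Ys}\,ds=be^{s_0Y}+O(1)\]
with $b\ne0$. Hence $A^++A^-\gg Y^{-1/2}e^{(\theta-\e/2)Y}$. The lemma follows from \eqref{Apm} and \eqref{A0}.
\end{proof}

\begin{lemma}\label{true}
Assume RH. Let $1/2<\kappa<1$ and $W=Y^\kappa$. Suppose that $A^+$ or $A^-$ is bounded along some sequence $Y\to\infty$. Then the zeroes are simple, $c_\alpha$ is bounded, and $A(t)\to c_\alpha(t)$ as $Y\to\infty$ for each $t\in\R$.
\end{lemma}

\begin{proof}
Fix $t$, and choose $0<\ell<a/2$ so that $\Phi(s+it)$ has no pole $s\ne0$ with $\Re(s)\ge-\ell$ and $|\Im(s)|\le2\ell$. Take $1/2<\kappa'<\kappa$ and $\sigma=2Y^{\kappa'-1}$. Since $y^{\kappa'}\le Y^{\kappa'}+\sigma y/2$ for $y\ge0$, the bound \eqref{growth} gives $\Phi(s)\ll Y\exp(Y^{\kappa'})$ for $\Re(s)\ge\sigma$.

For large $Y$ we have $\sigma\le\ell$. Move the path in \eqref{Aint} to $\CC(\sigma,2\ell,\ell)$. The left vertical segment contributes $O(\exp(\ell^2W-\ell Y))$, and the rest of the path contributes $O(Y\exp(3Y^{\kappa'}-3\ell^2W))$. Therefore
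\begin{equation}\label{residue}
A(t)=\Res_{s=0}\Phi(s+it)e^{Ws^2+Ys}+o(1).
\end{equation}

In particular $A(0)\to\mu_\alpha$. By \eqref{Apm}, $A(t)$ is then bounded along the given sequence, uniformly in $t$. If $1/2+it$ were a zero of order $m\ge2$, then $\Phi$ would have a pole of order $m$ at $it$, because $\zeta(1+2it)\ne0$. As $W\le Y$, the residue in \eqref{residue} would have modulus $\gg Y^{m-1}$, which is impossible. So the zeroes are simple, the residue is $c_\alpha(t)$, and $c_\alpha$ is bounded.
\end{proof}

\begin{lemma}\label{threshold}
If $\alpha<\alpha^*$, then $\limsup_{y\to\infty}f_\alpha(y)>0$.
\end{lemma}

\begin{proof}
Suppose not, so that $f^+(y)\to0$. By Lemmas \ref{false} and \ref{true}, the hypotheses of Lemma \ref{explicit} hold. Take a smooth $w\ge0$ supported in $(0,1)$ with integral $1$, and put $w_H(u)=w(u/H)/H$. As $y\to\infty$,
\[\int_\R f(y-u)w_H(u)\,du=\mu_\alpha+O\Big(\sum_{\gamma\in\Gamma}\frac1{(H\gamma)^2}\Big)+o(1).\]
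Fix $H$ so large that this is at most $\mu_\alpha/2$ for all large $y$.

Given $\alpha<\beta<1/2$, choose $c>0$ with $cw_H(u)\le e^{-(1/2-\beta)u}$ for $u\ge0$. Split the kernel in \eqref{change} into $cw_H$ and a nonnegative integrable remainder. Since $f^+(y)\to0$, we find that
\[\limsup_{y\to\infty}f_\beta(y)\le(\beta-\alpha)c\mu_\alpha/2<0.\]
This holds for every such $\beta$, so $\alpha^*\le\alpha$, a contradiction.
\end{proof}

\begin{lemma}\label{mass}
Assume RH. Let $\alpha<\alpha^*$, $1/2<\kappa<1$, and $W=Y^\kappa$. Then $A^+\gg1$ for all large $Y$.
\end{lemma}

\begin{proof}
There is nothing to prove if $A^+\to\infty$. Otherwise Lemma \ref{true} allows us to apply Lemma \ref{explicit}. By Lemma \ref{threshold} and right-continuity, $f-R_\alpha$ is positive on some interval. Let $w\ge0$ be a nonzero smooth function with compact support in this interval, and put
\[G(\tau)=\int_\R(f-R_\alpha)(y+\tau)w(y)\,dy=\sum_{t\in Z}c_\alpha(t)\widetilde w(it)e^{it\tau}.\]
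The series converges absolutely, so $G$ is almost periodic in the sense of Bohr. Thus $G(\tau)\ge G(0)/2>0$ for a relatively dense set of $\tau$, that is, a set meeting every interval of some fixed length.

Since $R_\alpha(y)\to0$, there are $c,C>0$ such that $\int_y^{y+C}f^+\ge c$ for all large $y$. As $g_W(u)\gg W^{-1/2}$ for $|u|\le\sqrt W$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
Let $I=[Y-8W,Y+8W]$, where $Y$ is determined by $Y+8W=\log X$. For $|u|\ge8W$ we have $|u|-u^2/(4W)\le-|u|$. Consequently, if $|f(y)|\le Be^{|y-Y|}$ for all $y$, then
\begin{equation}\label{local}
\int_If^+(y)g_W(y-Y)\,dy=A^++O(Be^{-8W}).
\end{equation}
Since $L_\alpha$ is constant on each $[n,n+1)$, we also have
\begin{equation}\label{tocount}
\#\{n\le X:L_\alpha(n)>0\}\ge Xe^{-16W}\meas\{y\in I:f(y)>0\}.
\end{equation}

Suppose first that RH is false, and take $W=\e Y$ with $0<\e<\theta$. By \eqref{growth}, we may take $B\ll e^{(\theta+\e)Y}$. Lemma \ref{false} and \eqref{local} give $\int_If^+\gg e^{(\theta-\e)Y}$, which implies \eqref{weighted}. On $I$ we have $f\ll e^{(\theta+9\e)Y}$, so the measure in \eqref{tocount} is $\gg e^{-10\e Y}$. The count is therefore $\gg X^{1-26\e}$, which proves \eqref{count}.

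Now assume RH, and take $W=Y^\kappa$ with $1/2<\kappa<1$. By \eqref{growth}, we may take $B\ll e^W$, and $f\ll e^W$ on $I$. Lemma \ref{mass} shows that the left-hand side of \eqref{local} is $\gg1$. The count in \eqref{tocount} is thus $\gg Xe^{-17W}$. As $\kappa$ may be arbitrarily close to $1/2$, this gives the last assertion of the theorem, and with it \eqref{count}.

To prove \eqref{weighted} under RH, let $Y_0$ be large and let $Y$ range over $[Y_0/4,Y_0/2]$. Then $I\subset[0,Y_0]$ and $g_W\le2g_{Y_0^\kappa}$. Integrating the lower bound for \eqref{local} over these $Y$ gives $\int_0^{Y_0}f^+\gg Y_0$.
\end{proof}

\section{Linear Relations between the Zeroes}

We now prove Theorem \ref{rank}. Assume \eqref{D} throughout this section. All spans, dimensions, and independence are over $\Q$. A \emph{signed sum} from a set is a sum of distinct elements of the set, each taken with coefficient $\pm1$.

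Let $U$ be large, and define
\[k=\lceil3\log\log U\rceil,\qquad T_j=(16k^2)^jU,\qquad m_j=\left\lfloor\frac{T_j(\log U)^\omega}{4k}\right\rfloor\]
for $1\le j\le n$, where $n$ is the largest integer with $T_n\le U^2$. Then $n\gg(\log U)/k$. Since $2^k\ge(\log U)^2$ and $|Z(2T_j)|\ll T_j\log U$, for large $U$ we have
\begin{equation}\label{params}
r(T_j)\ge4km_j,\qquad|Z(2T_j)|<2^km_j,\qquad\sum_{i<j}m_i\le m_j.
\end{equation}

\begin{proposition}\label{sparse}
Let $\phi$ be a complex function on $\R$ that vanishes outside $Z$ and satisfies $\phi(-t)=\overline{\phi(t)}$. Suppose that
\begin{equation}\label{posdef}
\sum_tq(t)\phi(t)\ge0
\end{equation}
for every nonnegative trigonometric polynomial $Q(y)=\sum_tq(t)e^{-ity}$ with real frequencies. Then there are disjoint sets $E_j\subset Z(2T_j)$ with $|E_j|=m_j$, whose union is linearly independent, such that
\[\sum_{j=1}^n\sum_{\xi\in E_j}|\phi(\xi)|\le8k(k+1)\phi(0).\]
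\end{proposition}

We shall take $Q$ to be a product of truncated Riesz products. The difficulty is that signed sums from an independent set of ordinates may be ordinates themselves. The first of the next two lemmas removes such coincidences within one scale $T_j$, and the second deals with coincidences between scales.

\begin{lemma}[cf.\ \cite{NN}]\label{onescale}
Let $T=T_j$ and $m=m_j$, and let $V\subset\R$ be a subspace of dimension at most $m$. There exist $H\in[T,2T-T/k]$ and a set $S\subset Z(H)$ of size $2m$ such that
\begin{enumerate}
\item[(a)] $S$ is linearly independent modulo $V$;
\item[(b)] no signed sum of two or more elements of $S$ lies in $Z(H+T/k)+V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H_i=2T-iT/k$ and $V_0=V$. For $i=1,\ldots,k$ in turn, choose $S_i\subset Z(H_i)$ maximal subject to two conditions: it is independent modulo $V_{i-1}$, and no signed sum of two or more of its elements lies in $Z(H_{i-1})+V_{i-1}$. Let $V_i$ be the span of $V_{i-1}$ and $S_i$. If some $S_i$ has at least $2m$ elements, we take $H=H_i$ and let $S$ consist of $2m$ of them. Suppose instead that $|S_i|<2m$ for all $i$, so that $\dim V_k\le3km$.

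We claim that for $0\le i\le k$,
\[|(z+V_i)\cap Z(2T)|\ge2^i\qquad\text{whenever }z\in Z(H_i)\setminus V_i.\]
This is clear for $i=0$. For $i\ge1$, the set $S_i\cup\{z\}$ is independent modulo $V_{i-1}$, so by maximality it violates the second condition. Since $Z$ is symmetric, there are a nonempty signed sum $s$ from $S_i$ and an element $z'\in Z(H_{i-1})$ with $z+s\in z'+V_{i-1}$. Now $s\in V_i\setminus V_{i-1}$. Hence $z+V_{i-1}$ and $z'+V_{i-1}$ are distinct nonzero cosets contained in $z+V_i$. The inductive hypothesis applies to both, and the claim follows.

By \eqref{params}, $Z(T)=Z(H_k)$ meets at least $r(T)-\dim V_k\ge m$ nonzero cosets of $V_k$. The claim then gives $|Z(2T)|\ge2^km$, contrary to \eqref{params}.
\end{proof}

For $v$ in the span of an independent set $E$, let $\supp(v)$ be the set of elements of $E$ that occur in $v$ with nonzero coefficient. The next proof is a local form of the familiar halving argument for finding a member of a family of vectors that is identified by few coordinates.

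\begin{lemma}\label{halving}
Let $E\subset\R$ be finite and independent, and let $N$ be a set of at most $2^k$ points in one coset of the span of $E$. Given $z\in N$ and $B>0$, there exist $\xi\in N$ with $|\xi-z|\le kB$, and a set $\tau(\xi)\subset E$ of size at most $k$, such that
\[\supp(u-\xi)\cap\tau(\xi)\ne\varnothing\qquad\text{whenever }u\in N\text{ and }0<|u-\xi|\le B.\]
\end{lemma}

\begin{proof}
For $v\in N$ and $\tau\subset E$, let
\[N(v,\tau)=\{u\in N:\supp(u-v)\cap\tau=\varnothing\},\]
which contains $v$. Begin with $(v,\tau)=(z,\varnothing)$. If some $u\in N(v,\tau)$ satisfies $0<|u-v|\le B$, form $\tau'$ by adjoining to $\tau$ an element of $\supp(u-v)$. Then $N(u,\tau')$ and $N(v,\tau')$ are disjoint subsets of $N(v,\tau)$. Replace $(v,\tau)$ by whichever of $(u,\tau')$ and $(v,\tau')$ gives the smaller set.

Each step moves $v$ by at most $B$ and at least halves $|N(v,\tau)|$. The process therefore stops after at most $k$ steps, and the final pair is the required $(\xi,\tau(\xi))$.
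\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
We construct the sets $E_j$ in order. Suppose that $E_1,\ldots,E_{j-1}$ have been chosen, and let $V^{(j)}$ be the span of their union. By \eqref{params}, we may apply Lemma \ref{onescale} with $V=V^{(j)}$ to obtain a height $H^{(j)}$ and a set $S$.

The sets $N_z=(z+V^{(j)})\cap Z(2T_j)$ for $z\in S$ are disjoint. By \eqref{params}, at least $m_j$ of them have at most $2^k$ elements. Apply Lemma \ref{halving} to $m_j$ such pairs $(N_z,z)$, with $E=E_1\cup\cdots\cup E_{j-1}$ and $B=B_j=T_j/(4k^2)$. Let $E_j$ be the set of resulting points $\xi$. These are congruent modulo $V^{(j)}$ to distinct elements of $S$, so $E_j$ inherits properties (a) and (b). In particular, $E_1\cup\cdots\cup E_j$ is independent.

Put $D_j=H^{(j)}+T_j/(2k)\le2T_j$. Each $\xi\in E_j$ satisfies $|\xi|\le H^{(j)}+T_j/(4k)$, and so
\begin{equation}\label{bands}
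1-\frac{|\xi|}{D_j}\ge\frac1{8k},\qquad\sum_{i<j}D_i\le B_j,\qquad D_j+B_j\le H^{(j)}+\frac{T_j}k\le2T_j.
\end{equation}

Next, colour the elements of $E_1,E_2,\ldots,E_n$ in this order with $k+1$ colours, giving each $\xi$ a colour that does not occur in $\tau(\xi)$. This is possible because $\tau(\xi)$ has at most $k$ elements, all from earlier sets. Let $E'$ be one colour class, and write $E_j'=E'\cap E_j$. For $\xi\in E'$, choose $v_\xi$ of modulus $1$ with $v_\xi\phi(\xi)=-|\phi(\xi)|$. Expand the product
\[\prod_{\xi\in E_j'}\left(1+\Re\big(v_\xi e^{-i\xi y}\big)\right),\]
and let $Q_j$ be obtained by multiplying the coefficient of each $e^{-ity}$ by $\max\{1-|t|/D_j,0\}$. This operation is convolution with a Fej\'er kernel, so $Q_j\ge0$.

Let $Q=Q_1\cdots Q_n$. Since $E'$ is independent, distinct signed sums from it have distinct values. The coefficients of $Q$ therefore satisfy
\[q(0)=1,\qquad q(\xi)=\overline{q(-\xi)}=\frac{v_\xi}2\left(1-\frac{|\xi|}{D_j}\right)\quad\text{for }\xi\in E_j'.\]

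We claim that $Q$ has no other frequency in $Z$. Let $t\in Z\setminus\{0\}$ with $q(t)\ne0$. Write $t=t_1+\cdots+t_j$, where $t_i$ is a possibly empty signed sum from $E_i'$ with $|t_i|<D_i$, and $t_j\ne0$. By \eqref{bands},
\[|t-t_j|\le B_j,\qquad t\in Z(H^{(j)}+T_j/k)\subset Z(2T_j).\]
As $t-t_j\in V^{(j)}$, property (b) forces $t_j=\pm\xi$ for some $\xi\in E_j'$. Replacing $t$ by $-t$ if necessary, we may suppose that $t_j=\xi$. Then $t$ belongs to the set $N_z$ from which $\xi$ was chosen. Moreover, $\supp(t-\xi)$ lies in $E'$, so it misses $\tau(\xi)$. Lemma \ref{halving} gives $t=\xi$, as claimed.

It now follows from \eqref{posdef} and \eqref{bands} that
\[0\le\phi(0)-\sum_{j=1}^n\sum_{\xi\in E_j'}\left(1-\frac{|\xi|}{D_j}\right)|\phi(\xi)|\le\phi(0)-\frac1{8k}\sum_{\xi\in E'}|\phi(\xi)|.\]
Summing over the $k+1$ colour classes completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
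Suppose that $\pm f_\alpha\le C$ on $\R$ for one choice of sign. By Lemma \ref{false}, RH holds. By Lemma \ref{true} with $W=Y^{3/4}$, the zeroes are simple and $A(t)\to c_\alpha(t)$. For every nonnegative trigonometric polynomial $Q$, we therefore have
\[0\le\lim_{Y\to\infty}\int_\R(C\mp f_\alpha(y))Q(y)g_W(y-Y)\,dy=Cq(0)\mp\sum_tq(t)c_\alpha(t).\]
So Proposition \ref{sparse} applies with $\phi(0)=C\mp\mu_\alpha$ and $\phi(t)=\mp c_\alpha(t)$ for $t\ne0$. It gives
\begin{equation}\label{upper}
\sum_{j=1}^n\sum_{\xi\in E_j}|c_\alpha(\xi)|\ll k^2,
\end{equation}
with an implied constant independent of $U$.

We now bound this sum from below. As $E_j$ is independent, the numbers $|\xi|$ for $\xi\in E_j$ are $m_j$ distinct ordinates, each at most $2T_j$. Let $\omega_0=(\sqrt5-1)/2$ and $p=2\omega_0$, so that $(1+\omega_0)^2=p+\omega_0(p+1)$. H\"older's inequality and Lemma \ref{kirila} yield
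\[\sum_{\xi\in E_j}\frac1{|\zeta'(1/2+i\xi)|}\ge\frac{m_j^{1+1/p}}{J_{\omega_0}(2T_j)^{1/p}}\gg\frac{T_j}{k^2}(\log U)^{-1+(\omega-\omega_0)(1+1/p)}.\]
By Lemma \ref{zeta}, $|c_\alpha(\xi)|\gg1/(kT_j|\zeta'(1/2+i\xi)|)$ for $\xi\in E_j$. Since $n\gg(\log U)/k$, we conclude that
\[\sum_{j=1}^n\sum_{\xi\in E_j}|c_\alpha(\xi)|\gg\frac{(\log U)^{\omega-\omega_0}}{k^4}.\]
As $\omega>\omega_0$ and $k\ll\log\log U$, this contradicts \eqref{upper} for large $U$.
\end{proof}

\begin{remark}
The following heuristic suggests that $\omega_0$ is the limit of this method. The moment conjectures predict that the $T(\log T)^\omega$ largest values of $|\zeta'(\rho)|$ with $T<\gamma\le2T$ are at least $(\log T)^{1+\sqrt{1-\omega}+o(1)}$. The sum of $|c_\alpha(\gamma)|$ over these zeroes, in all dyadic ranges, would then converge when $\omega<\sqrt{1-\omega}$, that is, when $\omega<\omega_0$. A lower bound on $r(T)$ does not prevent these zeroes from accounting for nearly all of the dimension.
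\end{remark}

\section{Almost Periodicity and the Existence of $\delta(P_\alpha)$}

From now on we assume RH and \eqref{J}. For $0\le\alpha\le1/2$ we have $|\rho-\alpha|\ge\gamma$ and $\zeta(2\rho)\ll\log\gamma$. Summing over dyadic ranges, we obtain for $T\ge1$, uniformly in $\alpha$,
\begin{equation}\label{tail}
\sum_{\gamma>T}|c_\alpha(\gamma)|^2\log\gamma\ll T^{-\eta/2}.
\end{equation}
In particular, Lemma \ref{explicit} applies. Define
\[F_\alpha=f_\alpha-p_\alpha-R_\alpha,\qquad F_{\alpha,T}(y)=\sum_{0<|t|\le T}c_\alpha(t)e^{ity},\]
and let $\|F\|=\sup_{Y\in\R}\big(\int_Y^{Y+1}|F(y)|^2\,dy\big)^{1/2}$ be the Stepanov norm.

\begin{lemma}[cf.\ \cite{KR}, \cite{Ng}]\label{stepanov}
Uniformly for $0\le\alpha\le1/2$ and $T\ge1$, we have $\|F_\alpha-F_{\alpha,T}\|^2\ll T^{-\eta/2}$. In particular, $\|F_\alpha\|\ll1$.
\end{lemma}

\begin{proof}
The function $(\sin(u/2)/(u/2))^2$ is $\gg1$ on $[0,1]$, and its Fourier transform is bounded and supported in $[-1,1]$. Using its translates as majorants, we find for any finite sum over $t\in\pm\Gamma$ that
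\[\Big\|\sum_tb_te^{ity}\Big\|^2\ll\sum_{|t-t'|\le1}|b_tb_{t'}|\ll\sum_t|b_t|^2\log|t|.\]
By \eqref{tail}, $\|F_{\alpha,T'}-F_{\alpha,T}\|^2\ll T^{-\eta/2}$ for $T'>T$. Thus $F_{\alpha,T'}$ converges in $L^2$ on bounded intervals as $T'\to\infty$, and Lemma \ref{explicit} identifies the limit as $F_\alpha$. This proves the first bound. The second is the case $T=1$.
\end{proof}

Let $\T$ be the unit circle. Let $\Omega$ be the closure of $\{(e^{i\gamma y})_{\gamma\in\Gamma}:y\in\R\}$ in $\T^\Gamma$, with Haar probability measure $\P$. By Kronecker's theorem, a point $z$ lies in $\Omega$ exactly when $\prod z_\gamma^{n_\gamma}=1$ for every integer relation $\sum n_\gamma\gamma=0$.

Put $z_{-\gamma}=\overline{z_\gamma}$. The functions $z_t$, $t\in\pm\Gamma$, are distinct characters of $\Omega$ and hence orthonormal. For $0\le\alpha<1/2$, the series
\[X_\alpha(z)=\mu_\alpha+\sum_{t\in\pm\Gamma}c_\alpha(t)z_t\]
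therefore converges in $L^2(\Omega)$. For every bounded Lipschitz function $h$,
\begin{equation}\label{weak}
\lim_{Y\to\infty}\frac1Y\int_0^Yh(f_\alpha(y))\,dy=\int_\Omega h(X_\alpha)\,d\P.
\end{equation}
Indeed, the Kronecker--Weyl theorem gives this with $f_\alpha$ replaced by $\mu_\alpha+F_{\alpha,T}$ and $X_\alpha$ truncated at $T$. By Lemma \ref{stepanov}, \eqref{tail}, and the fact that $R_\alpha(y)\to0$, these replacements introduce errors $O(T^{-\eta/4})$, and we let $T\to\infty$. Applying the portmanteau theorem to \eqref{weak}, we obtain
\begin{equation}\label{sandwich}
\P(X_\alpha<0)\le\underline\delta(P_\alpha)\le\overline\delta(P_\alpha)\le\P(X_\alpha\le0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We have $c_\alpha(t)-c_0(t)=\alpha c_0(t)/(1/2-\alpha+it)$, and $\sum_{\gamma\in\Gamma}|c_0(\gamma)|/\gamma$ converges by the Cauchy--Schwarz inequality. Fix an everywhere finite version of $X_0$. We may then define versions of all the $X_\alpha$ by
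\[(1-2\alpha)X_\alpha(z)=\frac1{\zeta(1/2)}+(1-2\alpha)\left(X_0(z)-\mu_0+\sum_{t\in\pm\Gamma}\frac{\alpha c_0(t)z_t}{1/2-\alpha+it}\right).\]
For fixed $z$, the right-hand side is holomorphic in the disc $|\alpha|<1$ and nonzero at $\alpha=1/2$. Hence $X_\alpha(z)=0$ for only finitely many $\alpha\in[0,1/2)$.

By dominated convergence, $\P(X_{\alpha_i}=0)\to0$ along any sequence of distinct $\alpha_i\in[0,1/2)$. So for each $\e>0$, only finitely many $\alpha$ satisfy $\P(X_\alpha=0)>\e$. Thus $\P(X_\alpha=0)=0$ outside a countable set of $\alpha$, and \eqref{sandwich} completes the proof.
\end{proof}

\section{Bounds on the Densities of $P_\alpha$}

Let $0\le\alpha<1/2$. By Lemma \ref{stepanov}, the mean of $f_\alpha$ over $[0,Y]$ tends to $\mu_\alpha$. Hence $\mu_\alpha$ belongs to the interval
\[\Lambda_\alpha=\Big\{b\in\R:\liminf_{y\to\infty}f_\alpha(y)\le b\le\limsup_{y\to\infty}f_\alpha(y)\Big\}.\]

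\begin{lemma}\label{recur}
If an open interval $B$ meets $\Lambda_\alpha$, then $\{x\ge1:f_\alpha(\log x)\in B\}$ has positive lower natural density.
\end{lemma}

\begin{proof}
The jumps of $f_\alpha$ tend to zero, so every point of $\Lambda_\alpha$ is a limit point of $f_\alpha(y)$ as $y\to\infty$. It follows that $\mu_\alpha+F_\alpha=f_\alpha-R_\alpha$ takes a value in $B$. By right-continuity, there are $\e>0$ and an interval $I$ of length $\ell\in(0,1]$ on which $\mu_\alpha+F_\alpha$ has distance at least $2\e$ from the complement of $B$.

Each $F_{\alpha,T}$ is almost periodic in the sense of Bohr. By Lemma \ref{stepanov}, the set of $\tau$ with
\[\|F_\alpha(\cdot+\tau)-F_\alpha\|^2\le\ell\e^2/2\]
is therefore relatively dense. For such $\tau$, we have $|F_\alpha(y+\tau)-F_\alpha(y)|<\e$ on a subset of $I$ of measure at least $\ell/2$. If $\tau$ is also large, then $|R_\alpha(y+\tau)|<\e$ on $I$, so $f_\alpha(y+\tau)\in B$ on this subset.

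Thus there is a constant $C$ such that, for all large $X$, we have $f_\alpha(y)\in B$ on a subset of $[\log X-C,\log X]$ of measure at least $\ell/2$. The corresponding set of $x=e^y$ has measure at least $\ell e^{-C}X/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Since $\mu_\alpha<0$, Lemma \ref{recur} applies with $B=(-\infty,0)$ and gives $\underline d(P_\alpha)>0$. By Lemma \ref{threshold}, it also applies with $B=(0,\infty)$ and gives $\overline d(P_\alpha)<1$.

Suppose that the complement of $P_\alpha$ has a natural density $b$, and let $\chi$ be the indicator function of $\{y:f_\alpha(y)>0\}$. Integration by parts in the variable $x=e^y$ gives
\[\int_0^Y(\chi(y)-b)e^{ity}\,dy=o(Y)\]
for each real $t$. By Lemma \ref{stepanov}, the same holds with $f_\alpha(y)$ in place of $e^{ity}$. Hence $\int_0^Yf_\alpha^+=(b\mu_\alpha+o(1))Y$. As $b\mu_\alpha\le0$, this contradicts \eqref{weighted}. So $\underline d(P_\alpha)<\overline d(P_\alpha)$.
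\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
By Lemma \ref{stepanov} and Chebyshev's inequality,
\begin{equation}\label{cheb}
\meas\{y\in[Y,Y+1]:|F_\alpha(y)|\ge v\}\ll v^{-2}
\end{equation}
uniformly for $Y\in\R$, $v>0$, and $0\le\alpha\le1/2$. For $\alpha<1/2$ and large $y$, the inequality $f_\alpha(y)>0$ implies $F_\alpha(y)\ge|\mu_\alpha|/2$. So for large integers $j$, the set $[e^j,e^{j+1}]\setminus P_\alpha$ has measure $O(e^j(1-2\alpha)^2)$, with an implied constant independent of $\alpha$. Summing over $j\le\log X$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
By hypothesis, the point $(-1,-1,\ldots)$ lies in $\Omega$. Multiplication by it preserves $\P$ and changes the sign of $X_\alpha-\mu_\alpha$. Hence $\P(X_\alpha\ge0)=\P(X_\alpha\le2\mu_\alpha)$, and so
\[\P(X_\alpha<0)=\frac12+\frac12\P(2\mu_\alpha<X_\alpha<0).\]
Apply Lemma \ref{recur} with $B=(3\mu_\alpha/2,\mu_\alpha/2)$, which contains $\mu_\alpha$. By \eqref{weak} and the portmanteau theorem, $X_\alpha$ lies in the closure of $B$ with positive probability. Therefore $\P(X_\alpha<0)>1/2$, and the result follows from \eqref{sandwich}.
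\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from Theorem \ref{main}~(i) and Theorem \ref{rank}. Now assume LI. Then \eqref{D} and the hypothesis of Theorem \ref{main}~(iv) both hold, and $\Omega=\T^\Gamma$. For any one $\gamma\in\Gamma$, the variable $X_\alpha$ is the sum of $2\Re(c_\alpha(\gamma)z_\gamma)$, which has no atoms, and a variable independent of it. So $\P(X_\alpha=0)=0$, and $\delta(P_\alpha)$ exists by \eqref{sandwich}. The bounds and the limit follow from parts (i), (iii), and (iv) of Theorem \ref{main}.
\end{proof}

\section{The Case $\alpha=1/2$}

At the endpoint, the double pole of $\Phi_{1/2}$ gives a negative main term that grows with $y$:
\[L_{1/2}(e^y)=\frac y{2\zeta(1/2)}+F_{1/2}(y)+O(1)\qquad(y\ge0).\]

\begin{proof}[Proof of Theorem \ref{half}]
Since $-3/2<\zeta(1/2)<0$, the inequality $L_{1/2}(e^y)>0$ implies $F_{1/2}(y)\ge y/3$ for large $y$. By \eqref{cheb}, the set $[e^j,e^{j+1}]\setminus P_{1/2}$ has measure $O(e^j/j^2)$. Summing over $j\le\log(X+1)$ proves the first assertion.

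Now suppose that $J_{-1}(T)\ll T$, so that we may take $\eta=1$. By \cite[\S3]{Humphries},
\[\sum_{0<\gamma\le T}|c_{1/2}(\gamma)|\ll(\log T)^{3/2}\log\log T.\]
Let $\e>0$ be small and $j$ large, and choose $T$ with $\log T=j^{2/3-\e/2}$. Then $|F_{1/2,T}|\le j/6$ everywhere. So if $y\in[j,j+1]$ and $L_{1/2}(e^y)>0$, we have $|F_{1/2}(y)-F_{1/2,T}(y)|\ge j/6$. By Lemma \ref{stepanov}, these $y$ have measure $O(T^{-1/2})$. Thus $[e^j,e^{j+1}]\setminus P_{1/2}$ has measure $O(\exp(j-\frac12j^{2/3-\e/2}))$, and summing over $j$ proves the second assertion.
\end{proof}

\end{document}
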